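\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bbm,cite,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks
\newcommand{\pe}{\mathsf{pe}}
\newcommand{\pc}{\mathsf{pc}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Capacity and Error Probability of DNA Storage Systems at Polynomial Coverage Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pool of $M$ unordered molecules of length $L\sim\beta\log M$ over an alphabet of size $q$ is read $N$ times through a noisy sequencer. The coverage depth $N/M$ may be any power of $M$. For a class of sequencing channels, the capacity is shown to be zero below an explicit single-letter threshold on the depth, and to equal the noiseless value $\log q-1/\beta$ above it. The class contains all binary-input symmetric channels, and the quaternary symmetric and Kimura substitution channels with erasures and quality scores. The converse holds for all codes. Capacity is achieved in polynomial time by a Reed--Solomon code with uncoded indices and a linear filter. Above the threshold, the optimal error probability at every positive rate below capacity is $\exp(-NM^{o(1)}/\alpha^*)$, where $\alpha^*$ is the threshold depth. Below the threshold, the exact growth exponent of the number of storable bits is found.
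\end{abstract}

\section{Introduction}

In a DNA storage system the data is written once, and the reader then decides how much sequencing to pay for. Reads are cheap compared with synthesis, and faster, cheaper sequencers tend to be noisier. It is therefore natural to ask to what extent the number of reads can make up for their quality. This paper gives a sharp answer for the standard symmetric substitution and erasure models.

\paragraph*{The DNA storage channel model}
A message is stored as a multiset of $M$ molecules, each a word of length $L\sim\beta\log M$ over an alphabet of size $q$. A read picks one of the molecules uniformly at random and passes it through a sequencing channel $W$. The decoder receives $N$ independent reads and is not told where any of them came from. The ratio $N/M$ is the coverage depth. We write $r=1/\beta$ for the rate that is needed to give each molecule an index.

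\paragraph*{Capacity}
With noiseless sequencing, the capacity tends to $\log q-r$ as the depth grows \cite{SH}. Noisy sequencing at constant depth was studied in \cite{SH,Lenz,WM}, where the capacity is found when $\beta$ is large relative to the noise. Liu and Raviv \cite{LR} recently removed this restriction for a binary symmetric channel (BSC) with one read per molecule. The capacity in that case is $[C(W)-r]_+$, where $C(W)$ is the Shannon capacity of $W$.

\paragraph*{Motivation}
Weinberger \cite{W} let the depth grow with $M$, and showed that coded-index schemes then have error probability $e^{-\Theta(N)}$. Ling and Scarlett \cite{LS} found the exact exponent of concatenated codes. Both papers assume a reliable inner code of rate above $r$, so that a single read reveals which molecule it came from. This requires $r<C(W)$ and limits the storage rate to $C(W)-r$. It leaves open the range
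\[
C(W)<r<\log q,
\]
in which the pool can hold data at a positive rate but a read is too noisy to be attributed to its molecule. In this range one would like to know how many reads are needed for a positive rate, how the rate then grows with the depth, and how small the error probability can be.

\paragraph*{Our contribution}
We answer these three questions for a class of channels that we call regular. Write $N/M=e^{aL+o(L)}$. We give a single-letter function $a^*(r)$ such that
\[
\text{capacity}=\begin{cases}0,&a<a^*(r),\\ \log q-r,&a>a^*(r).\end{cases}
\]
Thus, on the polynomial scale, reading at the noiseless capacity takes no more reads than reading at any positive rate. Above the threshold the optimal error probability is $\exp(-Ne^{-La^*(r)+o(L)})$. In both respects, $N$ noisy reads are worth $Ne^{-La^*(r)}$ noiseless ones. We also determine how much can be stored when the capacity is zero, and we prove a converse for arbitrary sequencing channels, including those with insertions and deletions.

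\paragraph*{Comparison with previous works}
The capacity results cited above concern constant depth, and the schemes of \cite{W,LS} do not apply when $r>C(W)$. For very short molecules, $r>\log q$, bounds under noisy sequencing were given in \cite{GSW,TWG,SWG}. The lower bound of \cite{GSW} contains a noise penalty that is absent from its upper bound. We close this gap to first order for regular channels.

Without coding, reading a pool is the problem of noisy population recovery. Its worst-case sample complexity is studied in \cite{DST,PSW,DOS}, and \cite{DST} shows that polynomially many samples suffice for the BSC. Linear estimators are central to those works, as they are here. The closest question to ours is that of Romanov, Bendory and Ordentlich \cite{RBO}, who consider Gaussian mixtures with $M$ random centers. When the rate of the centers exceeds the channel capacity, they prove that $N/M$ must be at least of order $\sqrt{\log M/\log\log M}$. In our discrete, coded setting the required depth is a power of $M$, and we find that power. Earlier ideas used in the proofs are credited where they appear.

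\paragraph*{Outline}
Sec.~\ref{sec:form} defines the model and Sec.~\ref{sec:main} states and discusses the results. Sec.~\ref{sec:proof} proves the main theorem, and Sec.~\ref{sec:sum} lists what remains open. The appendices verify the examples of regular channels and treat the region of zero capacity.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}
Logarithms are natural, $[M]=\{0,\dots,M-1\}$, $[x]_+=\max(x,0)$, and $\I$ denotes an indicator. The Hamming weight of a word $z$ is $|z|$. A quantity is \emph{exponentially small} if it is at most $e^{-cL}$ for some $c>0$ and all large $L$. Constants may depend on the channel and on the limiting parameters, but not on $M$.

The Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and $h_b,d_b$ are the binary entropy and divergence. The Hellinger distance $h$ is given by $h^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$. It is a metric, and $h^2$ is bounded by both $\|P-P'\|_1$ and $\sum(P-P')^2/P$.

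The alphabet $\cX$ is a vector space over $\mathbb F_2$ with $q$ elements. For DNA, $q=4$. On $\cX$ and on $\cX^L$ we use the characters $\chi_u(x)=(-1)^{u\cdot x}$, the transform $\hat f(u)=\sum_xf(x)\chi_u(x)$, and the convolution $(f*g)(y)=\sum_xf(x)g(x+y)$.

\subsection{Formulation of the DNA Storage Channel}

\paragraph*{The channel model}
A \emph{pool} is a multiset $\{x_m\}_{m\in[M]}$ of words in $\cX^L$. We identify it with its empirical distribution $\mu$. The sequencing channel is a kernel $W^{(L)}$ from $\cX^L$ to a set $\mathcal Y^{(L)}$ of size $e^{O(L)}$. The $N$ reads are independent, each with law
\[
P_\mu=\sum_x\mu(x)W^{(L)}(\cdot\mid x).
\]
The notation $P_\mu$ is also used for general, possibly signed, measures $\mu$.

\paragraph*{The encoder and the decoder}
A code $\cC$ assigns a pool to each of $|\cC|$ messages, and its rate is $\log|\cC|/(ML)$. A decoder is any map from the reads to a message. The average error probability is $\pe$, and $\pe^*(R)$ is its minimum over all codes of rate at least $R$ and all decoders. The capacity is the supremum of the rates $R\ge0$ with $\pe^*(R)\to0$. We recall the union--Bhattacharyya bound: if the read laws of distinct codewords satisfy $h^2\ge\Delta$, then maximum-likelihood decoding gives
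\begin{equation}\label{eq:bhat}
\pe\le|\cC|(1-\Delta/2)^N\le|\cC|e^{-N\Delta/2}.
\end{equation}

\paragraph*{Assumptions on the scaling}
To avoid rounding, $M$ runs through the powers of two. As $M\to\infty$,
\[
\frac{\log M}{L}\to r=\frac1\beta\in(0,\infty),\qquad \frac1L\log\frac NM\to a\in[0,\infty).
\]
Thus $N=M^{1+\beta a+o(1)}$. Constant and subpolynomial depths have $a=0$.

\paragraph*{Assumptions on the sequencing channel}
Our sharp results concern memoryless channels of the following form. For each symbol $x$, a quality score $S$ is drawn from a distribution $\pi$ on a finite set, and then a noise symbol $Z$ is drawn from a distribution $w_S$ on $\cX$. The output is $(S,x+Z)$. An erasure is a score $s$ for which $w_s$ is uniform. Put
\[
\lambda_u=\E\big[\hat w_S(u)^2\big]\in[0,1],\qquad u\in\cX .
\]
A \emph{flip} is a distribution with mass $1-p$ at $0$ and mass $p\in[0,\frac12]$ at some $e\ne0$. We call $e$ its direction and $1-2p$ its bias.

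\begin{defn}[Regular channels]\label{def:reg}
A distribution $w$ on $\cX$ is \emph{regular} if:
\begin{itemize}
\item[(R1)] $w$ is a convolution of finitely many flips;
\item[(R2)] for each $t\in(0,1)$ there is a distribution $v$ with $\hat v\ge0$ and $w=w^{[t]}*v$, where $w^{[t]}$ is the distribution proportional to $w^{1+t}$.
\end{itemize}
The sequencing channel is \emph{regular} if every $w_s$ is regular and every $\lambda_u$ is positive.
\end{defn}

The condition $\lambda_u>0$ says that the rows of the channel matrix are linearly independent. The next lemma is proved in Appendix~\ref{app:reg}.

\begin{lem}\label{lem:ex}
The $q$-ary symmetric noise law with error probability at most $1-1/q$ is regular. For $q=4$, every law that satisfies (R1) is regular.
\end{lem}

Every binary-input symmetric channel with finite output alphabet is equivalent to a BSC whose random crossover probability is known to the receiver. It is therefore covered, provided that its capacity is positive. For $q=4$, the laws in (R1) are those of Kimura's continuous-time substitution model \cite{Kimura} and their limits. That model has separate rates for transitions and for the two kinds of transversions.

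When $s,z,u$ are words of length $L$, the symbols $\pi(s)$, $w_s(z)$ and $\lambda_u$ denote products over the coordinates. Properties (R1) and (R2) pass to such products.

\section{Main Results}\label{sec:main}

For a regular channel, let $\psi(t)=\log\E[(q\,w_S(Z))^t]$. This function is smooth and convex, with $\psi(0)=0$ and $\psi'(0)=C(W)>0$. Define
\begin{equation}\label{eq:astar}
\Lambda(t)=\begin{cases}\psi(t),&0\le t\le1,\\[2pt] t\log\sum_{u\in\cX}\lambda_u^{1/t},&t\ge1,\end{cases}
\qquad\qquad a^*(r)=\sup_{t\ge0}\,\{tr-\Lambda(t)\}.
\end{equation}
The two expressions for $\Lambda(1)$ agree by Parseval's identity. Convexity of $\psi$ and $\lambda_u\le1$ give $\Lambda(t)\ge tC(W)$, so $a^*(r)>0$ exactly when $r>C(W)$. By Jensen's inequality, $a^*(r)$ is finite for $r\le\log q$.

\begin{thm}\label{thm:main}
Let the sequencing channel be regular, and let $r<\log q$.
\begin{enumerate}
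\item If $a<a^*(r)$, the capacity is zero. More precisely, there is $c>0$ such that, for all large $M$, every code satisfies $(1-\pe)\log|\cC|\le M^{1-c}$. In particular, $\pe^*(R)\to1$ for every $R>0$.
\item If $a>a^*(r)$, the capacity is $\log q-r$. It is achieved, with vanishing maximal error probability, by a deterministic encoder and decoder that use $M^{O(1)}$ arithmetic operations and comparisons.
\item If $a>a^*(r)$ and $0<R<\log q-r$, then
\[
-\log\pe^*(R)=N e^{-La^*(r)+o(L)}.
\]
\end{enumerate}
\end{thm}

The second theorem also covers the region of zero capacity, including molecules that are too short to hold an index. Let
\[
\kappa(\nu)=\inf_{t\ge0}\frac{\nu+\Lambda(t)}{1+t},\qquad \bar a=-\frac1q\sum_{u\in\cX}\log\lambda_u .
\]

\begin{thm}\label{thm:zero}
Let the sequencing channel be regular, let $r>0$, and put $\nu=r+a$.
\begin{enumerate}
\item For each $\epsilon\in(0,1)$, the largest $\log|\cC|$ attainable with $\pe\le\epsilon$ is $e^{L\min\{r,\kappa(\nu)\}+o(L)}$.
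\item If $r>\log q$ and $\nu>\log q+\bar a$, then the largest limiting value of $\log|\cC|/(Lq^L)$ attainable with $\pe\to0$ is
\[
\min\Big\{r-\log q,\ \tfrac12(\nu-\log q-\bar a)\Big\}.
\]
\end{enumerate}
\end{thm}

The last result treats the sequencing channel as a black box, as in \cite{W}. Let $\pc(k)$ be the largest average probability of correct decoding when one of $k$ messages is sent by a single use of $W^{(L)}$.

\begin{prop}\label{prop:general}
For an arbitrary sequencing channel there is a constant $c$ such that every code and every $1\le k\le M$ satisfy
\[
(1-\pe)\log|\cC|\le cL\,\big(k+N\,\pc(k)\big).
\]
\end{prop}

\paragraph*{Discussion}
\begin{enumerate}
\item \emph{Three regimes.} Consider a BSC with crossover probability $0<p<\frac12$, and put $\rho=1-2p$. Let $r_1=\psi'(1)$ and $r_2=h_b(\rho^2/(1+\rho^2))$. These are the one-sided derivatives of $\Lambda$ at $1$. Hirschman's uncertainty inequality \cite{Hirschman} gives the second step in $r_1\le\log2-h_b\big(p^2/(p^2+(1-p)^2)\big)\le r_2$. Hence $\Lambda$ is convex, and
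\[
a^*(r)=\begin{cases}
d_b(\delta_r\|p),&C(W)\le r\le r_1,\\
r-\log(1+\rho^2),&r_1\le r\le r_2,\\
2h_b^{-1}(r)\log(1/\rho),&r_2\le r<\log2,
\end{cases}
\]
where $\delta_r$ solves $\log2+\delta\log p+(1-\delta)\log(1-p)=r$. In the first regime the decoder relies on the rare reads that are clean enough to be attributed. In the second it adds up weak evidence from many reads. In the third it must also invert the channel on high-order Fourier coefficients, because the low-order ones are too few to describe the pool.

\item \emph{An example.} Let $p=1/4$ and $L=2\log_2M$, so that the index fills half of each molecule. This lies in the second regime. The capacity is zero with $M^{1.35}$ reads, and it is half a bit per symbol with $M^{1.36}$ reads.

\item \emph{Relation to concatenated codes.} If $r<C(W)$ and $R<C(W)-r$, the bounds of \cite{W,LS} are finer than part 3, which leaves a factor $M^{o(1)}$ in the exponent. Part 3 extends the order $e^{-NM^{o(1)}}$ to all rates below $\log q-r$. It also shows that no code of positive rate has this order once $r>C(W)$.

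\item \emph{Other channels.} For a discrete memoryless channel (DMC), $\pc(\lceil e^{Lr'}\rceil)$ is exponentially small when $r'>C(W)$ \cite{Arimoto}. The same holds when each symbol is independently replaced by a string of bounded length, which allows insertions and deletions. Indeed, revealing the boundaries of long input blocks gives a DMC with nearly the same capacity per symbol \cite{Dobrushin}. For all these channels, Proposition~\ref{prop:general} shows that a positive rate needs polynomial depth whenever $r>C(W)$. So at subpolynomial depth the inner-code assumption of \cite{W} is necessary, apart from the boundary case.

\item \emph{Constant depth.} The lower bound on capacity in \cite[Thm.~5]{WM}, also quoted in \cite{W}, is stated for every $\beta>1$. For a BSC with $C(W)<r<\log2$ it is positive at a large constant depth, whereas the capacity is zero by Theorem~\ref{thm:main}. That bound therefore needs a restriction on $\beta$, and we do not use it. For the BSC at constant depth, zero capacity can also be deduced from \cite[Prop.~1]{LR}.

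\item \emph{Short molecules.} For the quaternary symmetric channel with error probability $p$, we have $-\bar a/2=\frac34\log(1-4p/3)$. This is the penalty in the lower bound of \cite{GSW}. Theorem~\ref{thm:zero} shows that it cannot be avoided.

\item \emph{Proof outline.} The converse shows that the read law of any pool is close to that of a pool with far fewer distinct molecules. There are few such pools, so there are few distinguishable codewords. The difficulty is that $P_\mu$ may be far from uniform, and the Hellinger distance magnifies differences where $P_\mu$ is small. Lemmas~\ref{lem:renyi} and~\ref{lem:operator} show that a code gains nothing from this. For achievability we build a linear statistic of the reads that peaks at the stored molecules, and we scramble the codeword so that the peaks do not interfere. The error probability bounds follow from these two parts.
\end{enumerate}

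\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to Sparse Approximation}\label{sec:reduction}

In this subsection the sequencing channel is arbitrary. We start with the covering bound of Yang and Barron \cite{YB}, in the form that we need.

\begin{lem}\label{lem:cover}
Suppose that the read law of every codeword is within squared Hellinger distance $\Delta$ of one of $\Gamma$ fixed distributions. Then, for a constant $c_0$,
\[
(1-\pe)\log|\cC|\le\log\Gamma+c_0L(N\Delta+1).
\]
\end{lem}
\begin{IEEEproof}
Mix each of the $\Gamma$ distributions with the uniform distribution on $\mathcal Y^{(L)}$, giving the latter weight $1/N$. Call the results $Q_1,\dots,Q_\Gamma$. For each read law $P$ there is then an $i$ with $h^2(P,Q_i)\le2\Delta+4/N$ and $\max P/Q_i\le N|\mathcal Y^{(L)}|=e^{O(L)}$. The inequality
\[
D(P\|Q_i)\le\big(2+\log\max(P/Q_i)\big)\,h^2(P,Q_i)
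\]
of \cite[Lemma~5]{BM} gives $D(P\|Q_i)=O(L)(\Delta+1/N)$. The mutual information between the message and the reads is at most
\begin{equation}\label{eq:YB}
\max_PD\Big(P^{\otimes N}\,\Big\|\,\frac1\Gamma\sum_iQ_i^{\otimes N}\Big)\le\log\Gamma+N\max_P\min_iD(P\|Q_i).
\end{equation}
Fano's inequality completes the proof.
\end{IEEEproof}

Define the sparse approximation error
\[
\Delta_k=\sup_\mu\ \min_{\mu'}\ h^2(P_\mu,P_{\mu'}),
\]
where $\mu$ ranges over all distributions on $\cX^L$ and $\mu'$ over those with at most $k$ atoms.

\begin{lem}\label{lem:sparse}
Let $k=e^{O(L)}$. There are $e^{O(kL)}$ distributions such that every $P_\mu$ is within squared Hellinger distance $2\Delta_k+2/N$ of one of them. Consequently, every code satisfies
\begin{equation}\label{eq:master}
(1-\pe)\log|\cC|\le O(L)\,(k+N\Delta_k).
\end{equation}
\end{lem}
\begin{IEEEproof}
Round the weights of $\mu'$ up or down to multiples of $1/(kN)$, keeping their sum equal to one. This moves $P_{\mu'}$ by at most $1/N$ in $\ell_1$, and hence in $h^2$. There are at most $(q^L(kN+1))^k$ rounded distributions. Now use the triangle inequality for $h$ and Lemma~\ref{lem:cover}.
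\end{IEEEproof}

One way to find $\mu'$ is to sample from $\mu$, as in channel resolvability \cite{HV,Hayashi}. The use of Jensen's inequality below follows \cite{Hayashi,YAG}.

\begin{lem}\label{lem:sample}
Let $X\sim\mu$, let $Y$ be a read of $X$, and put $\xi=W^{(L)}(Y|X)/(kP_\mu(Y))$. There is a distribution $\mu'$ with at most $k$ atoms such that
\[
h^2(P_\mu,P_{\mu'})\le2\,\E\frac{\xi}{1+\xi}\le2\,\pc(k).
\]
\end{lem}
\begin{IEEEproof}
Let $X_1=X$, draw $X_2,\dots,X_k$ from $\mu$ independently of each other and of $(X,Y)$, and let $\mu'$ be the empirical distribution of the $X_i$. Given $(X,Y)$, the mean of $P_{\mu'}(Y)$ is at most $(1+\xi)P_\mu(Y)$. By symmetry among the $X_i$ and Jensen's inequality,
\[
\E\sum_y\sqrt{P_\mu(y)P_{\mu'}(y)}=\E\sqrt{\frac{P_\mu(Y)}{P_{\mu'}(Y)}}\ge\E\frac1{\sqrt{1+\xi}}\ge1-\E\frac\xi{1+\xi}.
\]
So the first inequality holds on average, and hence for some $\mu'$. Next, view $X_1,\dots,X_k$ as a code, and decode to $i$ with probability proportional to $W^{(L)}(Y|X_i)$. The mean success probability is $\E[W^{(L)}(Y|X)/(kP_{\mu'}(Y))]$. By Jensen's inequality this is at least $\E[\xi/(1+\xi)]$.
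\end{IEEEproof}

Lemma~\ref{lem:sample} and \eqref{eq:master} prove Proposition~\ref{prop:general}.

\subsection{Converse Analysis}

From now on the channel is regular. The main step of the converse is the following bound, which is uniform over all pools.

\begin{prop}[Sparse approximation]\label{prop:approx}
For every $t>0$ there is a constant $c_t$ such that, for all $k,L\ge1$,
\[
\Delta_{5k}\le c_t\,k^{-t}e^{L\Lambda(t)}.
\]
\end{prop}

We need three lemmas. The first handles $t<1$. It says that no input distribution has a much larger moment of the likelihood ratio than the uniform one.

\begin{lem}\label{lem:renyi}
For $0<t<1$ and every $\mu$, the variable $\xi$ of Lemma~\ref{lem:sample} satisfies $\E\xi^t\le k^{-t}e^{L\psi(t)}/(1-t)$.
\end{lem}
\begin{IEEEproof}
Let $f$ and $v$ be distributions on $\cX^L$ with $\hat v\ge0$. For $\eta>0$ let $g=f\,\I\{q^L(f*v)\le\eta\}$, and let $\sigma=\sum_y g(y)$. Since $\hat v(0)=1$ and $0\le g\le f$,
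\[
\sigma^2\le\sum_u\hat g(u)^2\hat v(u)=q^L\sum_yg(y)(g*v)(y)\le q^L\sum_yg(y)(f*v)(y)\le\eta\sigma .
\]
Thus $\sigma\le\eta$. In other words, when $y$ is drawn from $f$, the variable $q^L(f*v)(y)$ stochastically dominates a uniform variable on $[0,1]$. Hence
\begin{equation}\label{eq:noholes}
\sum_{y:f(y)>0}f(y)\,\big[q^L(f*v)(y)\big]^{-t}\le\frac1{1-t}.
\end{equation}
For a word $s$ of quality scores, write $w_s=w_s^{[t]}*v_s$ as in (R2). Put $f_s=\mu*w_s^{[t]}$ and $\zeta_s=\sum_zw_s(z)^{1+t}$. Then $\mu*w_s=f_s*v_s$, and
\[
k^t\,\E\xi^t=\sum_s\pi(s)\sum_{x,y}\frac{\mu(x)w_s(x+y)^{1+t}}{(\mu*w_s)(y)^t}
=\sum_s\pi(s)q^{Lt}\zeta_s\sum_yf_s(y)\big[q^L(f_s*v_s)(y)\big]^{-t},
\]
where terms of zero weight are omitted. Apply \eqref{eq:noholes} and $\sum_s\pi(s)q^{Lt}\zeta_s=e^{L\psi(t)}$.
\end{IEEEproof}

For $t\ge1$ we match the most visible Fourier coefficients of $\mu$ exactly. The second lemma bounds the effect of the remaining ones. It builds on the less-noisy comparison of a BSC with an erasure channel \cite{PW,MP}. Below, $L^2(\mu)$ is the space of real functions on the support of $\mu$, with inner product $\langle g,g'\rangle_\mu=\sum_x\mu(x)g(x)g'(x)$.

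\begin{lem}\label{lem:operator}
For every distribution $\mu$ and every $\cU\subseteq\cX^L$ there is a positive semidefinite operator $\mathsf A$ on $L^2(\mu)$ such that $\tr\mathsf A\le\sum_{u\notin\cU}\lambda_u$ and
\[
\sum\frac{P_{g\mu}^2}{P_\mu}\le\langle g,\mathsf Ag\rangle_\mu
\]
for every $g\in L^2(\mu)$ that is orthogonal to all $\chi_u$ with $u\in\cU$.
\end{lem}
\begin{IEEEproof}
For a distribution $w$ on $\cX^L$, put
\[
J(w)=\sum_y\frac{((g\mu)*w)(y)^2}{(\mu*w)(y)},
\]
with $0/0=0$. The quantity to be bounded is $\sum_s\pi(s)J(w_s)$.

\emph{Step 1: one flip.} Let $F_\rho$ be the flip with direction $e$ and bias $\rho$. We claim that for every $w$,
\begin{equation}\label{eq:flip}
J(w*F_\rho)\le\rho^2J(w)+(1-\rho^2)J(w*F_0).
\end{equation}
It suffices to check this on each pair $\{y,y+e\}$ of positive mass under $\mu*w$. Write the two values of $\mu*w$ as $\frac\sigma2(1\pm\alpha)$, and those of $(g\mu)*w$ as $\frac12(d_0\pm d_1)$. The pair contributes
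\[
\frac1\sigma\Big(d_0^2+\frac{\rho^2(d_1-\alpha d_0)^2}{1-\rho^2\alpha^2}\Big)
\]
to $J(w*F_\rho)$. If $|\alpha|=1$, then $d_1=\alpha d_0$ and the second term is absent. Since $w*F_1=w$ and $1-\rho^2\alpha^2\ge1-\alpha^2$, the claim follows.

\emph{Step 2: a random subspace.} By (R1), $w_s$ is a convolution of flips with directions $e_j$ and biases $\rho_j$. Select each $j$ independently with probability $1-\rho_j^2$, and let $\cH$ be the span of the selected $e_j$. The convolution of the selected flips, each with its bias set to zero, is the uniform distribution $U_\cH$ on $\cH$. Convolution is commutative, so \eqref{eq:flip} can be applied to each flip in turn. This gives $J(w_s)\le\E J(U_\cH)$. Moreover,
\[
\P[u\in\cH^\perp]=\prod_{j:\,u\cdot e_j=1}\rho_j^2=\hat w_s(u)^2 .
\]
Now let $s$ be random as well. We obtain a random subspace $\cH$, whose law does not depend on $g$, with
\[
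\sum_s\pi(s)J(w_s)\le\E J(U_\cH),\qquad\P[u\in\cH^\perp]=\lambda_u .
\]

\emph{Step 3: counting dimensions.} The number $J(U_\cH)$ is the sum of $(g\mu)(O)^2/\mu(O)$ over the cosets $O$ of $\cH$. This is the squared norm of the orthogonal projection of $g$ onto the subspace $\mathcal F_\cH\subseteq L^2(\mu)$ of functions that are constant on cosets. That subspace is spanned by the $\chi_u$ with $u\in\cH^\perp$. Let $\Pi_\cH$ be the projection onto the orthogonal complement, within $\mathcal F_\cH$, of the span of $\{\chi_u:u\in\cH^\perp\cap\cU\}$. Its rank is at most $|\cH^\perp\setminus\cU|$. For $g$ as in the statement, $J(U_\cH)=\langle g,\Pi_\cH g\rangle_\mu$. Hence $\mathsf A=\E\Pi_\cH$ has both required properties.
\end{IEEEproof}

The third lemma combines exact moment matching, as in Carath\'eodory's theorem, with the $1/k$ error of sampling. It is in the spirit of Bansal's rounding \cite{Bansal}, and we give a direct proof.

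\begin{lem}\label{lem:round}
Let $\mu$ be a distribution on a finite set $\Omega$, let $f_1,\dots,f_d$ be real functions on $\Omega$, and let $\mathbf v_x$ be vectors in a Euclidean space with $\sum_x\mu(x)\|\mathbf v_x\|^2\le\tau$, where $\tau>0$. For every $k\ge1$ there is a distribution $\mu'$ on $\Omega$ with at most $k+2d+4$ atoms, under which each $f_i$ has the same mean as under $\mu$, and such that
\[
\Big\|\sum_x(\mu'(x)-\mu(x))\mathbf v_x\Big\|^2\le\frac{4\tau}k .
\]
\end{lem}
\begin{IEEEproof}
Split each point into $k$ copies of equal mass, to be merged at the end. We may then assume that $\mu\le1/k$. Put $c_x=\|\mathbf v_x\|^2+\tau$. Consider the vectors $\omega\in[0,1/k]^\Omega$ that give the $d+2$ functions $1,c,f_1,\dots,f_d$ the same integrals as $\mu$ does. They form a polytope containing $\mu$. Let $\mu'$ minimize
\[
\Phi(\omega)=\Big\|\sum_x(\omega(x)-\mu(x))\mathbf v_x\Big\|^2-2\sum_xc_x\omega(x)^2
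\]
over this polytope. Since $\Phi(\mu')\le\Phi(\mu)\le0$, the squared norm in the statement is at most $\frac2k\sum_xc_x\mu'(x)\le4\tau/k$.

At most $k$ coordinates of $\mu'$ equal $1/k$. Let $\Omega_0$ be the set of coordinates strictly between $0$ and $1/k$, and let $n=|\Omega_0|$. Give $\mathbb R^{\Omega_0}$ the inner product $\sum_xc_x\zeta_x\zeta'_x$. With respect to it, the nonnegative quadratic form $\|\sum_x\zeta_x\mathbf v_x\|^2$ has trace $\sum_{x\in\Omega_0}\|\mathbf v_x\|^2/c_x\le n$. The directions $\zeta$ that preserve the $d+2$ integrals form a subspace of dimension at least $n-d-2$. For each of them $\mu'\pm\varepsilon\zeta$ lies in the polytope when $\varepsilon$ is small, so minimality gives $\|\sum_x\zeta_x\mathbf v_x\|^2\ge2\sum_xc_x\zeta_x^2$. The trace is therefore at least $2(n-d-2)$. It follows that $n\le2d+4$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:approx}]
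For $t<1$, combine Lemmas~\ref{lem:sample} and~\ref{lem:renyi} with $\xi/(1+\xi)\le\xi^t$. For $t\ge1$, define the product distribution
\begin{equation}\label{eq:pt}
p_t(u)=\lambda_u^{1/t}e^{-L\Lambda(t)/t},\qquad u\in\cX^L .
\end{equation}
The set $\cU=\{u:p_t(u)>1/k\}$ has at most $k-1$ elements, and
\[
\sum_{u\notin\cU}\lambda_u=e^{L\Lambda(t)}\sum_{u\notin\cU}p_t(u)^t\le k^{1-t}e^{L\Lambda(t)}=:\tau .
\]
Fix $\mu$ and take $\mathsf A$ from Lemma~\ref{lem:operator}. On the support of $\mu$, put $\mathbf v_x=\mathsf A^{1/2}\I_{\{x\}}/\mu(x)$. Then $\sum_x\mu(x)\|\mathbf v_x\|_\mu^2=\tr\mathsf A\le\tau$. Apply Lemma~\ref{lem:round} with the functions $\chi_u$, $u\in\cU$. The resulting $\mu'$ has at most $3k+2\le5k$ atoms, and $g=\mu'/\mu-1$ is orthogonal to these characters. Hence
\[
h^2(P_\mu,P_{\mu'})\le\sum\frac{P_{g\mu}^2}{P_\mu}\le\|\mathsf A^{1/2}g\|_\mu^2=\Big\|\sum_x(\mu'(x)-\mu(x))\mathbf v_x\Big\|_\mu^2\le4k^{-t}e^{L\Lambda(t)} .
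\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 1]
Since $0\le a<a^*(r)$, there are $t>0$ and $r'\in(0,r)$ with $tr'-\Lambda(t)>a$. Let $k=\lceil e^{Lr'}\rceil$. Then $k/M$ is exponentially small, and by Proposition~\ref{prop:approx} so is $N\Delta_{5k}/M$. Apply \eqref{eq:master} with $5k$ atoms.
\end{IEEEproof}

\subsection{Construction of the Decoding Filter}

A \emph{filter} is a real function $\phi(s,y)$ of a read. Let $Q$ be the law of a read of a uniformly random word, so that $Q(s,y)=\pi(s)q^{-L}$. In this subsection and the next, $\|\cdot\|$ is the norm of $L^2(Q)$, and $\langle K\rangle$ is the uniform average of a function $K$ on $\cX^L$. Put $\ell(s,y)=q^Lw_s(y)$. The \emph{response} of $\phi$ is its mean on a read of the molecule $z$:
\[
K_\phi(z)=\E_Q\big[\phi(S,Y)\,\ell(S,Y+z)\big].
\]
Note that $\langle K_\phi\rangle=\E_Q\phi$ and $|K_\phi|\le\|\phi\|\,\|\ell\|$.

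\begin{prop}[Filters]\label{prop:filter}
Let $r<\log q$, $b>a^*(r)$ and $B=e^{Lb}$. There are a constant $\theta\in(0,1)$, an exponentially small $\eta$, and filters $\phi$ such that, for all large $L$:
\begin{itemize}
\item[(F1)] $|\phi|\le B$, \ $K_{\phi^2}\le B$, \ and \ $M\|\phi\|^2\le B$;
\item[(F2)] $|K_\phi(0)-1|\le\eta$, \ and \ $|K_\phi(z)|\le\theta^{|z|}+\eta$ for all $z$;
\item[(F3)] $M\langle K_\phi^2\rangle\le\eta$.
\end{itemize}
\end{prop}

Property (F1) will control the sampling noise, (F2) the shape of a peak, and (F3) the interference from other molecules.

\begin{IEEEproof}
Let $H_t$ be the entropy per coordinate of the distribution $p_t$ in \eqref{eq:pt}. It is continuous in $t$ and tends to $\log q$ as $t\to\infty$. For $0<t\le1$, let $V_t$ be the product distribution with density $e^{-L\psi(t)}\ell^{1+t}$ with respect to $Q$. Under $V_t$, the variable $\log\ell$ is a sum of $L$ bounded i.i.d. terms with mean $\psi'(t)$. The following three cases cover all $r$.

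\textbf{Case $r<\psi'(1)$.} Let $t_0=\inf\{t\in[0,1]:\psi'(t)>r\}<1$. Either $t_0=0$ or $\psi'(t_0)=r$, so $t_0\psi'(t_0)-\psi(t_0)\le a^*(r)$. We can therefore choose $t\in(t_0,1]$ and $\delta>0$ with
\[
\psi'(t)-\delta>r,\qquad t(\psi'(t)+\delta)-\psi(t)\le b .
\]
Let $\cT=\{|\log\ell-L\psi'(t)|\le L\delta\}$, and put
\[
\phi_0=e^{-L\psi(t)}\ell^t,\qquad\phi=\phi_0\I_\cT .
\]
By Hoeffding's inequality, $V_t(\cT^c)$ is exponentially small.

The response of $\phi_0$ is a product of nonnegative single-letter factors. The factor at $z_i=0$ is one. By H\"older's inequality the factor at $z_i\ne0$ is at most one, with equality only if every $w_s$ with $\pi(s)>0$ is invariant under translation by $z_i$. Such invariance would give $\lambda_u=0$ whenever $\chi_u(z_i)=-1$. So these factors are at most some $\theta<1$. H\"older's inequality also gives
\[
0\le K_{\phi_0}-K_\phi\le V_t(\cT^c)^{t/(1+t)},
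\]
and (F2) follows.

We have $0\le\phi\le B$ and $0\le K_\phi\le1$, so $K_{\phi^2}\le B$. Also $\E_Q\phi\le e^{-L(\psi'(t)-\delta)}\E_Q[\phi\ell]\le e^{-L(\psi'(t)-\delta)}$, so $M\E_Q\phi$ is exponentially small. The rest of (F1), and (F3), follow from $\|\phi\|^2\le B\,\E_Q\phi$ and $\langle K_\phi^2\rangle\le\E_Q\phi$.

\emph{A construction for the other two cases.} Let $t\ge1$ and $\delta>0$ satisfy $H_t-\delta>r$. Put $\cU=\{u:|\log p_t(u)+LH_t|\le L\delta\}$, so that $p_t(\cU^c)$ is exponentially small. Define
\[
\phi_1(s,y)=\sum_{u\in\cU}\frac{p_t(u)}{\lambda_u}\,\hat w_s(u)\chi_u(y),\qquad\text{so that}\qquad K_{\phi_1}(z)=\sum_{u\in\cU}p_t(u)\chi_u(z).
\]
The response differs from $\hat p_t(z)$ by at most $p_t(\cU^c)$. Since $p_t$ is a product of copies of one distribution of full support, $|\hat p_t(z)|\le\theta^{|z|}$ for some $\theta<1$. Moreover, $\langle K_{\phi_1}^2\rangle=\sum_{u\in\cU}p_t(u)^2\le e^{-L(H_t-\delta)}$. Thus $\phi_1$ satisfies (F2) and (F3).

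\textbf{Case $r\ge H_1$.} Let $t_0$ be the largest $t\ge1$ with $H_t\le r$. Then $H_{t_0}=r$, so $t_0H_{t_0}-\Lambda(t_0)\le a^*(r)$. Choose $t>t_0$ and $\delta>0$ with
\[
H_t-\delta>r,\qquad t(H_t+\delta)-\Lambda(t)\le b,
\]
and take $\phi=\phi_1$. For $u\in\cU$ and large $L$ we have $1/\lambda_u=p_t(u)^{-t}e^{-L\Lambda(t)}\le B$ and $Mp_t(u)\le1$. Hence $|\phi|\le B$ and $M\|\phi\|^2=\sum_{u\in\cU}Mp_t(u)^2/\lambda_u\le B$. By the Cauchy--Schwarz inequality,
\[
\phi(s,y)^2\le\sum_{u\in\cU}p_t(u)\,\hat w_s(u)^2/\lambda_u^2 .
\]
Averaging over $s$ gives $K_{\phi^2}\le B$. This proves (F1).

\textbf{Case $\psi'(1)\le r<H_1$.} Take $t=1$ and $0<\delta<H_1-r$. Let $\phi$ be $\phi_1$ clipped to $[-B,B]$, and put $\phi_2=\phi_1-\phi$. Write $\sigma=1/\|\ell\|=e^{-L\psi(1)/2}$. Since $b>r-\psi(1)$, the ratio $M\sigma^2/B$ is exponentially small.

Here $p_1(u)/\lambda_u=\sigma^2$. So $\phi_1$ is obtained from $\phi_0=\sigma^2\ell$ by deleting the frequencies outside $\cU$, and
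\[
\|\phi\|\le\|\phi_1\|\le\sigma,\qquad\|\phi_0-\phi_1\|=\sigma\,p_1(\cU^c)^{1/2}.
\]
Thus $M\|\phi\|^2\le B$ and $K_{\phi^2}\le BK_{|\phi|}\le B\|\phi\|\|\ell\|\le B$, which proves (F1).

It remains to show that clipping preserves (F2) and (F3). Pointwise, $|\phi_2|\le|\phi_1-\phi_0|+\phi_0\I\{\phi_0>B\}$. Therefore
\[
\max_z|K_{\phi_2}(z)|\le\frac{\|\phi_2\|}\sigma\le p_1(\cU^c)^{1/2}+V_1\big(\log\ell>L(b+\psi(1))\big)^{1/2}.
\]
This is exponentially small because $b+\psi(1)>r\ge\psi'(1)$, and (F2) follows. Also $|\phi_2|\le\phi_1^2/B$, so for large $L$,
\[
M\langle K_{\phi_2}^2\rangle\le M\langle|K_{\phi_2}|\rangle\le M\,\E_Q|\phi_2|\le M\sigma^2/B .
\]
Together with $K_\phi^2\le2K_{\phi_1}^2+2K_{\phi_2}^2$, this gives (F3).
\end{IEEEproof}

\subsection{Achievability Analysis}

Fix $a^*(r)<b<b'<a$. Take $\phi$ from Proposition~\ref{prop:filter}, and put $\gamma=(1-\theta)/4$. View molecules as bit strings, and let $\cB_m$ be the set of molecules whose first $\log_2M$ bits spell $m$. The remaining bits are the payload. We use pools with $x_m\in\cB_m$ for every $m$. These are the coded-index pools of \cite{W} with the trivial inner code $\cX^L$.

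From the reads $(S_n,Y_n)$, $n\in[N]$, the decoder computes
\begin{equation}\label{eq:decoder}
T(x)=\frac MN\sum_{n\in[N]}\phi(S_n,x+Y_n),\qquad \hat x_m=\arg\max_{x\in\cB_m}T(x).
\end{equation}
Define
\[
F(x)=\sum_mK_\phi(x+x_m),\qquad G(x)=\sum_mK_{\phi^2}(x+x_m).
\]
Then $T(x)$ has mean $F(x)$ and variance at most $\frac MNG(x)$. Call the pool \emph{good} if:
\begin{itemize}
\item[(G1)] $G(x)\le e^{Lb'}$ for all $x\in\cX^L$;
\item[(G2)] for all but at most $M/L$ indices $m$, we have $F(x_m)>F(x)+2\gamma$ for every $x\in\cB_m\setminus\{x_m\}$.
\end{itemize}

\begin{lem}\label{lem:read}
Uniformly over good pools, the probability that $\hat x_m\ne x_m$ for more than $M/L$ indices tends to zero.
\end{lem}
\begin{IEEEproof}
The statistic $T(x)$ is a sum of independent terms. By (F1) and (G1), both the absolute value of each term and the variance of the sum are at most $\frac MNe^{Lb'}$. Bernstein's inequality and a union bound give, for a constant $c>0$,
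\[
\P\Big[\max_x|T(x)-F(x)|>\gamma\Big]\le2q^L\exp\Big(-c\,\frac NMe^{-Lb'}\Big).
\]
This tends to zero since $b'<a$. Outside this event, $\hat x_m=x_m$ for every index that satisfies the inequality in (G2).
\end{IEEEproof}

\begin{lem}\label{lem:good}
There is an even constant $d\ge2$ with the following property. If the molecules $X_m$ are $d$-wise independent and $X_m$ is uniform on $\cB_m$, then the pool is good with positive probability, for all large $M$.
\end{lem}
\begin{IEEEproof}
The sets $\cB_m$ partition $\cX^L$ into equal parts. So for every function $K$ and every $x$,
\begin{equation}\label{eq:flat}
\sum_m\E K(x+X_m)=M\langle K\rangle .
\end{equation}
We also use a standard moment bound. If $\xi_m$ are $d$-wise independent and $\sum_m|\E\xi_m^j|\le\varepsilon^j$ for $1\le j\le d$, then
\begin{equation}\label{eq:moment}
\P\Big[\Big|\sum_m\xi_m\Big|>y\Big]\le(d\varepsilon/y)^d .
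\end{equation}
To see this, expand $\E(\sum_m\xi_m)^d$ and group the terms by the pattern of equalities among the $d$ indices. There are at most $d^d$ patterns, and each contributes at most $\varepsilon^d$. Then use Markov's inequality.

\emph{Variance.} Let $\xi_m=K_{\phi^2}(x+X_m)\in[0,B]$. By \eqref{eq:flat} and (F1), $\sum_m\E\xi_m\le B$. So \eqref{eq:moment} applies with $\varepsilon=B$, and (G1) fails with probability at most $q^L(de^{-L(b'-b)})^d$. This tends to zero if $d$ is large enough.

\emph{Nearby molecules.} Let $\mathsf V$ be the number of words of weight at most $2\delta L$. Since $r<\log q$, we can fix $\delta>0$ such that $M\mathsf V^2q^{-L}$ is exponentially small. Call an index $m$ \emph{crowded} if some $x\in\cB_m$ is within distance $\delta L$ of two stored molecules. Those two molecules are then within distance $2\delta L$ of each other. By pairwise independence and \eqref{eq:flat}, the expected number of such pairs is at most $M^2\mathsf Vq^{-L}$. Each pair makes at most $\mathsf V$ indices crowded. By Markov's inequality, with probability tending to one there are at most $M/L$ crowded indices.

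\emph{Distant molecules.} Let $\tilde K(z)=K_\phi(z)\I\{|z|>\delta L\}$ and $\xi_m=\tilde K(x+X_m)-\E\tilde K(x+X_m)$. By (F2), $|\xi_m|\le2(\theta^{\delta L}+\eta)$. By \eqref{eq:flat} and (F3), $\sum_m\E\xi_m^2\le\eta$. So \eqref{eq:moment} applies with the exponentially small number $\varepsilon=2(\theta^{\delta L}+\eta)+\sqrt\eta$. If $d$ is large enough, then with probability tending to one,
\[
\Big|\sum_m\tilde K(x+X_m)-M\langle\tilde K\rangle\Big|\le\frac\gamma2\qquad\text{for all }x\in\cX^L .
\]

Suppose that this holds, that $m$ is not crowded, and that $x\in\cB_m\setminus\{X_m\}$. The only stored molecule within distance $\delta L$ of $X_m$ is $X_m$ itself. The word $x$ is not stored, and at most one stored molecule is within distance $\delta L$ of it. By (F2),
\[
F(X_m)-F(x)\ge(1-\eta)-(\theta+\eta)-\gamma=3\gamma-2\eta>2\gamma .
\]
Thus (G2) also holds with probability tending to one. All the bounds are uniform over $d$-wise independent laws.
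\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 2]
The number $(1-\pe)|\cC|$ is at most the number of distinct pools, which is $\binom{q^L+M-1}M\le(e(q^L+M)/M)^M$. So the capacity is at most $\log q-r$.

For the construction, fix a power of two $j_0$ such that $(q^L/M)^{j_0}\ge M$ for all large $M$. Let $\mathbb F$ be the field with $(q^L/M)^{j_0}$ elements, and identify each of its elements with $j_0$ payloads. Take the Reed--Solomon code over $\mathbb F$ of length $n=M/j_0$ and dimension $k=n-2\lceil M/L\rceil$. A codeword supplies one payload for each index, and so defines a pool.

Let the message specify the coefficients of degrees $d,\dots,k-1$ of the code polynomial. The other $d$ coefficients are a seed. For a fixed message and a uniform seed, any $d$ code symbols are independent and uniform, and hence so are any $d$ payloads. By Lemma~\ref{lem:good}, every message has a seed that gives a good pool. The encoder uses the first such seed.

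The decoder computes \eqref{eq:decoder}, corrects up to $\lceil M/L\rceil$ symbol errors in the Reed--Solomon code, and discards the seed. By Lemma~\ref{lem:read}, the maximal error probability tends to zero. The rate is
\[
\frac{(k-d)j_0\log(q^L/M)}{ML}\to\log q-r .
\]
There are $M^{O(1)}$ seeds, words and possible reads, and $N=M^{O(1)}$. So tabulating the filter and its responses, testing every seed, and decoding all take $M^{O(1)}$ operations.
\end{IEEEproof}

\subsection{Error Probability Analysis}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 3]
\emph{Upper bound on $\pe^*(R)$.} We expurgate a code designed for fewer reads. Fix $a_0\in(a^*(r),a)$, and put $N_0=\lceil Me^{La_0}\rceil$ and $\Delta=M/(LN_0)$. Part 2 gives a code $\cC_0$ whose rate tends to $\log q-r$ and whose maximal error probability with $N_0$ reads is eventually at most $1/2$.

Consider the codewords whose read laws are within squared Hellinger distance $\Delta$ of a given one. They form a code with error probability at most $1/2$. Lemma~\ref{lem:cover}, with $\Gamma=1$ and $N_0$ reads, shows that there are $e^{O(M)}$ of them. Greedy selection therefore yields a subcode of size at least $|\cC_0|e^{-O(M)}\ge e^{MLR}$ in which all pairs satisfy $h^2>\Delta$. Use this subcode with $N$ reads. By \eqref{eq:bhat},
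\[
-\log\pe^*(R)\ge\tfrac12N\Delta-O(ML)=Ne^{-La_0+o(L)},
\]
where the equality uses $a>a_0$. Now let $a_0\downarrow a^*(r)$.

\emph{Lower bound on $\pe^*(R)$.} Let $\cC$ be any code of rate at least $R$. Suppose first that $a^*(r)>0$, and fix $t>0$ with $tr-\Lambda(t)>0$. Put $k=\lceil M/L\rceil$ and $\Delta=2\Delta_{5k}+2/N$. Proposition~\ref{prop:approx} and $tr-\Lambda(t)<a$ give
\[
\Delta\le e^{-L(tr-\Lambda(t))+o(L)} .
\]
By Lemma~\ref{lem:sparse}, the messages fall into $e^{O(M)}$ classes, within each of which any two read laws satisfy $h^2\le4\Delta$. Pair up the messages within each class. At most one message per class is left over, so for large $M$ at least half of the messages are paired. If a pair has read laws $P,P'$, its two error probabilities sum to at least
\[
\sum\min\{P^{\otimes N},P'^{\otimes N}\}\ge\tfrac12\Big(\sum\sqrt{PP'}\Big)^{2N}\ge\tfrac12(1-2\Delta)^{2N}.
\]
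Hence $-\log\pe=O(N\Delta)$. Now let $tr-\Lambda(t)\uparrow a^*(r)$.

Suppose next that $a^*(r)=0$. Fix an ordering of each pool. With probability $M^{-N}$ every read comes from the first molecule. Given this event, the probability of correct decoding is at most $q^L/|\cC|\le1/2$. Thus $-\log\pe\le N\log M+\log2=Ne^{o(L)}$.
\end{IEEEproof}

\section{Summary}\label{sec:sum}

For regular sequencing channels, one function $a^*(r)$ determines the depth at which storage at a positive rate becomes possible, the depth at which the noiseless capacity is reached, and the order of the optimal error probability. Indices need no protection of their own above this depth.

Three questions remain open. We do not treat the critical case $a=a^*(r)$, which includes constant depth when $r\le C(W)$. For asymmetric channels, and for insertions and deletions, we show that polynomial depth is necessary when $r>C(W)$, but we do not find its exponent or show that there is a single jump. Finally, the degree of the polynomial running time depends on the channel and on the distance from the threshold. A decoder with running time nearly linear in $N$ would be of practical interest.

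\appendices

\section{Examples of Regular Channels}\label{app:reg}

\begin{IEEEproof}[Proof of Lemma \ref{lem:ex}]
A $q$-ary symmetric law has $\hat w(u)=\rho\in[0,1]$ for all $u\ne0$. For each such $u$, exactly $q/2$ vectors $e$ satisfy $u\cdot e=1$. So $w$ is the convolution of flips of bias $\rho^{2/q}$ in all nonzero directions. The law $w^{[t]}$ is symmetric with a parameter $\rho'\ge\rho$. In (R2) we take the symmetric law with parameter $\rho/\rho'$, or the point mass at zero if $\rho'=0$.

Now let $q=4$ and assume (R1). After merging flips with the same direction, $w$ is the convolution of three flips with directions $e_1,e_2,e_3$ and biases $b_1,b_2,b_3$. Property (R2) passes to limits by compactness, so we may assume that $0<b_j<1$. Let $\chi_j$ be the nontrivial character with $\chi_j(e_j)=1$, and let $\hat w_j$ be the corresponding coefficient. Then $\hat w_1=b_2b_3$. This identity and those below also hold with the indices permuted.

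Write $w\propto\exp(\sum_jJ_j\chi_j)$. We have $e^{4J_1}=w(0)w(e_1)/(w(e_2)w(e_3))$ and
\[
w(0)w(e_1)-w(e_2)w(e_3)=\tfrac14(\hat w_1-\hat w_2\hat w_3)=\tfrac14b_2b_3(1-b_1^2)>0 .
\]
So every $J_j$ is positive. Conversely, take any positive $J_1,J_2,J_3$, and put $T_j=\tanh J_j$. Expanding $\prod_j(1+T_j\chi_j)$ gives $\hat w_1=(T_1+T_2T_3)/(1+T_1T_2T_3)$. The numbers $b_1=(\hat w_2\hat w_3/\hat w_1)^{1/2}$ satisfy $\hat w_1=b_2b_3$ and
\[
1-b_1^2=\frac{T_1(1-T_2^2)(1-T_3^2)}{(T_1+T_2T_3)(1+T_1T_2T_3)} .
\]
They are therefore valid biases, and
\[
\frac1{1-b_1^2}=(1+T_1T_2T_3)\Big(\cosh^2J_2\cosh^2J_3+\frac{\sinh2J_2\,\sinh2J_3}{4\tanh J_1}\Big).
\]
This is the classical star--triangle relation. Passing from $w$ to $w^{[t]}$ multiplies every $J_j$ by $1+t$. The right side then increases, because $\sinh x/x$ is increasing and $\tanh x/x$ is decreasing on $x>0$. Hence $w^{[t]}$ has biases $b_j'\ge b_j$. The convolution $v$ of the three flips with biases $b_j/b_j'$ satisfies (R2).
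\end{IEEEproof}

\section{Proof of Theorem \ref{thm:zero}}

\emph{Part 1.} Counting pools gives $\log|\cC|=O(ML)$. For $t>0$, apply \eqref{eq:master} and Proposition~\ref{prop:approx} with $5k$ atoms, where $k=\lceil(Ne^{L\Lambda(t)})^{1/(1+t)}\rceil$. This gives $\log|\cC|=O(Lk)$. Optimizing over $t$ proves the upper bound.

For the lower bound, note that $tC(W)\le\Lambda(t)\le t\log q$, so $0<\kappa(\nu)\le\log q$. Fix $0<r'<\min\{r,\kappa(\nu)\}$. By the definition of $\kappa$,
\[
a^*(r')\le\sup_{t\ge0}\{t\kappa(\nu)-\Lambda(t)\}\le\nu-\kappa(\nu)<\nu-r' .
\]
Let $M'=e^{Lr'+O(1)}$ be a power of two. By Theorem~\ref{thm:main}, pools of $M'$ molecules store $\Theta(M'L)$ nats reliably with $N$ reads. Repeating each molecule $M/M'$ times does not change the read law. Let $r'$ increase to $\min\{r,\kappa(\nu)\}$.

\emph{Part 2.} Put $n=q^L$. We use two facts. First, for uniform $u\in\cX^L$, the bounded variable $-\frac1L\log\lambda_u$ converges in probability to $\bar a$. Second, any subset of an ellipsoid in $\mathbb R^n$ with semi-axes $\sigma_i\ge0$ can be covered by at most
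\begin{equation}\label{eq:ellipsoid}
4^n\prod_i(1+\sigma_i/\varepsilon)
\end{equation}
balls of radius $\varepsilon$ with centers in the subset. Indeed, the balls of radius $\varepsilon/2$ around a maximal $\varepsilon$-separated set are disjoint, and they lie in the ellipsoid with semi-axes $2\sigma_i+\varepsilon$.

\emph{Converse.} There are at most $(e(M+n)/n)^n$ pools, which gives the bound $r-\log q$. For the other bound, fix $\delta>0$ and let $\cU=\{u:\lambda_u>e^{-L(\bar a-\delta)}\}$, so that $|\cU|=o(n)$. Classify pools by the numbers $\lceil\log_2\mu(x)\rceil$ for $x\in\cX^L$, allowing $-\infty$, and by the numbers $\hat\mu(u)$ for $u\in\cU$. The number of classes is at most $(2+\log_2M)^n(2M+1)^{|\cU|}=e^{o(nL)}$.

Fix a class and a member $\mu_0$ of it, and take $\mathsf A$ from Lemma~\ref{lem:operator} for $\mu_0$ and $\cU$. Every member $\mu$ satisfies $\mu_0/2\le\mu\le2\mu_0$. For two members $\mu=g\mu_0$ and $\mu'=g'\mu_0$,
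\[
D(P_\mu\|P_{\mu'})\le2\sum\frac{(P_\mu-P_{\mu'})^2}{P_{\mu_0}}\le2\,\|\mathsf A^{1/2}(g-g')\|_{\mu_0}^2 .
\]
Since $\|g\|_{\mu_0}^2\le2$, the points $\mathsf A^{1/2}g$ lie in an ellipsoid with $\sum_i\sigma_i^2=2\tr\mathsf A\le2ne^{-L(\bar a-\delta)}$. Apply \eqref{eq:ellipsoid} with $\varepsilon^2=n/N$ in every class. Then \eqref{eq:YB}, Fano's inequality and concavity give
\[
(1-\pe)\log|\cC|\le n\log\Big(1+\sqrt{2Ne^{-L(\bar a-\delta)}/n}\Big)+o(nL)=\tfrac12nL(\nu-\log q-\bar a+\delta)+o(nL).
\]
Let $\delta\downarrow0$.

\emph{Achievability.} Consider the pools in which every word appears between $M/(2n)$ and $3M/(2n)$ times. A sum of $n$ independent integers, each uniform on this range, takes $M+1$ values and has its mode at $M$. So there are at least $(M/n)^n/(M+1)$ such pools. Each has $P_\mu\le\frac32Q$, and hence any two satisfy
\[
h^2(P_\mu,P_{\mu'})\ge\frac16\sum\frac{(P_\mu-P_{\mu'})^2}Q=\frac16\sum_u\lambda_u\big(\hat\mu(u)-\hat\mu'(u)\big)^2 .
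\]
Put $\Delta=nL^2/N$. If $h^2(P_\mu,P_{\mu'})\le\Delta$, then the integer vector $M(\mu-\mu')$ lies in an ellipsoid with semi-axes $\sigma_u=ML\sqrt{6/(N\lambda_u)}$. A ball of radius $\sqrt n$ in $\mathbb R^n$ contains $e^{O(n)}$ integer points. By \eqref{eq:ellipsoid} with $\varepsilon=\sqrt n$, the logarithm of the number of such vectors is at most
\[
O(n)+\sum_u\log(1+\sigma_u/\sqrt n)=nL\Big[r-\tfrac12(\nu+\log q-\bar a)\Big]_++o(nL).
\]
Greedy selection gives a code with pairwise $h^2>\Delta$ and
\[
\frac{\log|\cC|}{nL}\ge r-\log q-\Big[r-\tfrac12(\nu+\log q-\bar a)\Big]_+-o(1).
\]
The right side tends to the minimum in the theorem. By \eqref{eq:bhat}, $\pe\le\exp(O(nL)-nL^2/2)\to0$.\hfill$\blacksquare$

\end{document}
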